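\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{On homeomorphic Markov measures on the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oxtoby asked when two coin-tossing measures on the Cantor set are
homeomorphic, and Yingst answered the question. We show that the same
question for Markov chains has no algorithmic or arithmetical answer.
Homeomorphism of the stationary measures of positive rational stochastic
matrices is a complete $\Sigma^1_1$ equivalence relation, so it is exactly
as hard as isomorphism of arbitrary computable structures. This remains
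true among measures which have the same clopen values and are continuous
images of one another. There is also a fixed $k$ for which the set of
homeomorphic pairs of rational $k$-state chains is $\Sigma^1_1$-complete.
In particular, some such pairs are homeomorphic, but not by any computable
or even hyperarithmetical homeomorphism.
\end{abstract}

\maketitle

Let $\mu$ and $\nu$ be Borel probability measures on compact metric spaces.
We call $\nu$ a {\it continuous image} of $\mu$ if $\nu=\mu f^{-1}$ for some
continuous map $f$. If $f$ can be taken to be a homeomorphism, the measures
are {\it homeomorphic}. On a cube there is essentially one class: Oxtoby and
Ulam \cite{OU} proved that a non-atomic measure with full support which
vanishes on the boundary is homeomorphic to Lebesgue measure.

On the Cantor set the classification is already delicate for the measures
$\mu(r)$ given by tossing a coin of bias $r$. For rational $r$,
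Navarro-Berm\'udez \cite{NB} showed that the only other coin in the class of
$\mu(r)$ is $\mu(1-r)$. He and Oxtoby \cite{NO} later found a nontrivial
homeomorphic pair. Two coin measures are continuous images of each other
exactly when their biases are {\it binomially equivalent}, that is, when each
is a polynomial of a certain form in the other \cite{Ma}. Dougherty and
Mauldin \cite{DM} (see also \cite{DMY}) showed by a back-and-forth argument
that binomial equivalence gives a homeomorphism under an extra hypothesis,
refinability. Austin \cite{Au} showed that it does not do so in general, and
Yingst \cite{Y} finally gave necessary and sufficient conditions.

Beyond coins, the main tool has been Akin's theorem \cite{Ak} that a
{\it good} measure is determined by the set of its values on clopen sets.
Goodness has been studied for Bernoulli measures on larger alphabets
\cite{ADMY}, for stationary Bratteli diagrams \cite{BK}, and for traces on
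dimension groups \cite{BH}. One would like to classify all the standard
finitely described measures, good or not. After product measures, the first
family to consider is the following.

\begin{definition}
Let $P$ be a $k\times k$ stochastic matrix with positive entries, $k\ge2$, and
let $\pi$ be its stationary probability vector. The Markov measure $\mu(P)$ on
$\{1,\dots,k\}^{\N}$ gives the cylinder $\langle q_0,\dots,q_n\rangle$ the
measure $\pi(q_0)P(q_0,q_1)\cdots P(q_{n-1},q_n)$.
\end{definition}

\begin{problem}
For which positive stochastic matrices $P$ and $P'$ with rational entries are
$\mu(P)$ and $\mu(P')$ homeomorphic?
\end{problem}

A set of integers, or of other finite objects, is $\Sigma^1_1$ if it can be
defined in the form ``there is a function $\N\to\N$ with a given arithmetical
property.'' It is {\it $\Sigma^1_1$-complete} if, in addition, every
$\Sigma^1_1$ set reduces to it by a computable map. A complete set is neither
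arithmetical nor $\Pi^1_1$; see \cite{Ro}. The set of pairs in the Problem is
$\Sigma^1_1$, since a homeomorphism of the measures amounts to a
measure-preserving isomorphism of the countable algebras of clopen sets.

Our aim is to show that this upper bound is exact. We prove that every
$\Sigma^1_1$ equivalence relation on $\N$ reduces computably to homeomorphism
of Markov measures with dyadic transition probabilities, all of them
continuous images of one another (Theorem~\ref{main}). We also prove that the
set of homeomorphic rational pairs is $\Sigma^1_1$-complete for one fixed
number of states (Theorem~\ref{fixed}). So no condition in the style of
binomial equivalence can characterize homeomorphic Markov measures. To our
knowledge, even undecidability is new.

The proof has three steps. First we show that, for a suitable class of Markov
measures, a complete invariant is a certain closed null set whose points are
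labelled by divisibility data. Next we encode the infinite branches of
computable trees in homeomorphisms of such labelled sets. Finally we construct
the matrices. The first step adapts the back-and-forth construction of
\cite{DM}, where divisibility also appears as an obstruction. The idea of
coding trees by the configurations of a machine is familiar from the
isomorphism problem for automatic structures \cite{KNRS}, as is the use of
path counts \cite{KLL}. Isomorphism of computable structures was shown to be
complete among $\Sigma^1_1$ equivalence relations in \cite{FF}.

\begin{definition}
A labelled graph is a finite directed graph in which every vertex has an
outgoing edge and every edge carries a monomial in six variables
$x,y,z,s,t,u$. The compact space of infinite paths starting at a vertex $q$ is
denoted by $Z(q)$. Each path is labelled by the product of the monomials along
it, with $\infty$ allowed as an exponent.
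\end{definition}

More generally, a {\it labelled space} is a compact metric space whose points
are labelled by formal products with exponents in $\N\cup\{\infty\}$. An
{\it isomorphism} $Z\cong Z'$ is a homeomorphism preserving labels. We write
$+$ for disjoint union, and $mZ$ for $Z$ with all labels multiplied by $m$.
Subdividing edges does not change $Z(q)$. So any labelled graph can be replaced
by a {\it reduced} one, which has no parallel edges and in which every
monomial is $1$ or a single variable. Whenever measures are involved, we read
$x,y,z,s,t,u$ as the primes $7,11,13,17,19,23$.

For the first step, fix a reduced labelled graph $\Gamma$ and a ring
$R=\Z[1/N]$ with $N$ even. Fix also a multiplicative monoid $\M$ generated by
finitely many pairwise coprime integers greater than $1$, all prime to $N$,
among which are the odd primes up to $29$. A number has {\it order} $m\in\M$
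if it is $m$ times a unit of $R$. The order of a transition, a path or a
cylinder is the order of its probability. A transition is {\it plain} if its
order is prime to $15$.

\begin{definition}\label{adapted}
Suppose that all initial and transition probabilities of $\mu(P)$ have orders.
Suppose that the states are divided into background states and thin states,
and that the vertices of $\Gamma$ are among the thin states. A cylinder is
called background or thin according to its last state. We say that $\mu(P)$ is
adapted if the following hold.
\begin{enumerate}
\item[(A1)] Let $m$ be $1$ or a generator of $\M$. Each background state has at
least two transitions of order $m$ to background states. It also has a path of
order $1$ to each vertex of $\Gamma$.
\item[(A2)] Each thin state has transitions of orders $3$ and $5$ to
background states.
\item[(A3)] Plain transitions from thin states lead to thin states, and every
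sufficiently long path of such transitions ends in $\Gamma$. The plain
transitions from vertices of $\Gamma$ are exactly the edges of $\Gamma$, and
their orders are the monomials on those edges.
\item[(A4)] If $C$ is a background cylinder and $\theta\in R\cap(0,1/2]$, then
$C$ has a clopen subset of relative measure $\theta$.
\item[(A5)] Some initial probability has order $1$, and every state whose
initial probability has order prime to $15$ is thin.
\end{enumerate}
\end{definition}

Let $\mu$ be an adapted measure on the sequence space $X$. Label each point of
$X$ by its {\it order}, the formal least common multiple of the orders of the
cylinders containing it. A number $m\in\M$ divides the order of a point exactly
when the point has a neighborhood all of whose clopen subsets have measure in
$mR$. Hence measure-preserving homeomorphisms preserve orders. Almost every
point uses every transition infinitely often, so its order is divisible by
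every $m\in\M$.

The {\it core} of a thin cylinder consists of its points all of whose later
transitions are plain. It is a closed null set. By (A3), a cylinder of order
$m$ ending at $q\in\Gamma$ has core $mZ(q)$. The core of any thin cylinder of
order $m$ is a finite, possibly empty, sum
\begin{equation}\label{core}
m_1Z(q_1)+\dots+m_cZ(q_c),\qquad q_j\in\Gamma,\quad m\mid m_j.
\end{equation}
The {\it core of $\mu$} is the labelled space of points whose order is prime to
$15$. By (A5), it is a union of cores of thin cylinders of length one.

For a clopen set $U$, let $I(U)$ be the set of orders of background cylinders
contained in $U$. By (A1), a background cylinder of order $m$ contains
arbitrarily many disjoint, arbitrarily long background cylinders of any order
divisible by $m$. So $I(U)$ is an {\it ideal} of $\M$, meaning that it is closed
under taking multiples, and $I(U\cup V)=I(U)\cup I(V)$. For a cylinder $C$ of
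order $m$, (A1)--(A3) give
\[
I(C)=m\M\ \text{ if $C$ is background},\qquad
I(C)=3m\M\cup5m\M\ \text{ if $C$ is thin}.
\]
By (A5), $I(X)=3\M\cup5\M$. Write $IR$ for the ideal of the ring $R$ generated
by $I$. Since $m=2\cdot3m-5m$, we have $\mu(U)\in I(U)R$. Every ideal of $\M$
is finitely generated, by Dickson's lemma. Since least common multiples
distribute over greatest common divisors,
\begin{equation}\label{distr}
I_1R\cap I_2R=(I_1\cap I_2)R.
\end{equation}

\begin{lemma}\label{cut}
Let $U$ be clopen, and let $F$ be a finite union of cores of thin cylinders.
Let $I\subseteq I(U)$ be a nonempty ideal, and let $\rho\in IR$ with
$0<\rho<\mu(U)$. Then there is a finite union $U'\subseteq U\setminus F$ of
cylinders with orders in $I$ such that
\[
\mu(U')=\rho,\qquad I(U')=I,\qquad I(U\setminus U')=I(U).
\]
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_c$ generate $I$. All sufficiently long background cylinders
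miss $F$. So we can choose, in $U\setminus F$, background cylinders $C_j$ and
$C_j'$ of order $m_j$ for each $j$, and a finite family $\mathcal D$ of
background cylinders whose orders generate $I(U)$. We take all of these
disjoint, with total measure less than $\min(\rho,\mu(U)-\rho)$. Put
$\sigma=\sum\mu(C_j)$.

Almost every point lies outside $F$ and has order divisible by $m_1$. Hence we
can enlarge $\bigcup C_j'$ to a finite union $U''\subseteq U\setminus F$ of
cylinders with orders in $I$, disjoint from the $C_j$ and from the members of
$\mathcal D$, so that $\rho-\sigma/2<\mu(U'')<\rho$. The equation
\[
\sum_j\theta_j\mu(C_j)=\rho-\mu(U'')
\]
has a solution in $R^c$, because its right side is in $IR$. The coefficients
are rational and $R$ is dense in the reals, so the solutions in $R^c$ are dense
among the real solutions. The real solution with all $\theta_j$ equal lies in
$(0,1/2)^c$. Therefore some solution in $R^c$ does too. Use (A4) to add to
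$U''$ a clopen subset of $C_j$ of relative measure $\theta_j$, for each $j$.
The resulting set is $U'$.
\end{proof}

\begin{theorem}\label{homeo}
Let $\mu$ and $\nu$ be adapted measures, for the same $\Gamma$, $R$ and $\M$.
Then each is a continuous image of the other, and each has $R\cap[0,1]$ as its
set of clopen values. They are homeomorphic if and only if their cores are
isomorphic.
\end{theorem}

\begin{proof}
Let $X$ and $X'$ be the two sequence spaces, and put $J=3\M\cup5\M$, so that
$JR=R$. By Lemma~\ref{cut}, a clopen set $U$ with $I(U)=J$ can be partitioned
into clopen sets with ideal $J$ and with any prescribed positive measures in
$R$ of sum $\mu(U)$. This gives the clopen values. It also lets us assign
recursively to each cylinder of $X'$ a clopen subset of $X$ of the same
measure, so that partitions into subcylinders go to partitions. These sets are
the inverse images of the cylinders under a continuous map taking $\mu$ to
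$\nu$. By symmetry there is also a map in the other direction.

Homeomorphic measures have isomorphic cores, since orders are preserved. For
the converse, define a {\it marking} of a clopen set $U$ to be a union $F$ of
the cores of finitely many disjoint thin cylinders in $U$, such that every
point of $U\setminus F$ has order divisible by a member of $I(U)$. Note that
each sufficiently long cylinder meeting $F$ is thin and meets $F$ exactly in
its core. For nonempty clopen sets $U\subseteq X$ and $V\subseteq X'$, write
$U\approx V$ if $\mu(U)=\nu(V)$, $I(U)=I(V)$, and the two sets have isomorphic
markings. The core of $\mu$ is a marking of $X$. So if the cores are
isomorphic, then $X\approx X'$.

We claim that if $U\approx V$ and $U$ is partitioned into nonempty clopen sets
$U_1,U_2$, then $V$ can be partitioned into $V_1,V_2$ with $U_i\approx V_i$.
Let $\psi:F\to F'$ be an isomorphism of markings. By compactness, we can
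partition each $U_i$ into cylinders, each of which either is thin and meets $F$
in its core, or misses $F$ and has order in $I(U)$. Let $F_i$ be the union of
the cores of all the thin cylinders in this partition of $U_i$. Then $F_i$ is a
marking of $U_i$. We put disjoint cylinders of $V$ into $V_1$ and $V_2$ in four
stages.

\begin{enumerate}
\item Let $C$ be a thin cylinder of the partition of $U_i$ which misses $F$,
and write its core as in \eqref{core}. Each $m_j$ is in $I(U)=I(V)$. So, by
(A1), $V\setminus F'$ contains arbitrarily many disjoint cylinders of order
$m_j$ ending at $q_j$. Put one into $V_i$ for each $C$ and $j$. We choose each
of them inside its own long background cylinder, leaving room for the next
stage.
\item Put into $V_i$ finitely many background cylinders in $V\setminus F'$
whose orders generate $I(U_i)$.
\item Put into $V_i$ all cylinders of some large fixed length which meet
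$\psi(F\cap U_i)$. If the length is large enough, they lie in $V$, they miss
the cylinders chosen earlier, and the families for $i=1,2$ are disjoint. The
union of their cores is then $\psi(F\cap U_i)$. Since $\psi$ preserves orders,
compactness also lets us assume that each of them has order divisible by the
order of some cylinder in $U_i$.
\item The rest of $V$ is clopen and misses $F'$. So it is a finite disjoint
union of cylinders with orders in $I(V)=I(U_1)\cup I(U_2)$. Put each into a
$V_i$ such that its order is in $I(U_i)$.
\end{enumerate}

No stage puts into $V_i$ a background cylinder with order outside $I(U_i)$. So
stage (2) gives $I(V_i)=I(U_i)$. The cores of the cylinders from stages (1) and
(3) form a marking $F_i'$ of $V_i$, and $F_i'\cong F_i$.

It remains to correct the measures. The error
\[
\rho=\nu(V_1)-\mu(U_1)=\mu(U_2)-\nu(V_2)
\]
lies in $I(U_1)R\cap I(U_2)R$. Suppose that $\rho>0$; the case $\rho<0$ is
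symmetric. By \eqref{distr} and Lemma~\ref{cut}, we can remove from
$V_1\setminus F_1'$ a set of measure $\rho$ which is a union of cylinders with
orders in $I(U_1)\cap I(U_2)$, without changing $I(V_1)$. Add this set to
$V_2$. Then $I(V_2)$ is unchanged as well, and the $F_i'$ are still markings.
This proves the claim.

The claim also holds with the two sides interchanged. Starting from
$X\approx X'$, apply it to each side in turn, splitting the current pieces into
longer and longer cylinders. We obtain nested clopen partitions of $X$ and $X'$
with mesh tending to $0$, and compatible measure-preserving bijections between
them. As in \cite[Theorem 2]{DM}, these determine a homeomorphism taking $\mu$
to $\nu$.
\end{proof}

We turn to the second step, which concerns labelled spaces only. Let $p$ be a
polynomial with nonnegative integer coefficients, regarded as a sum of
monomials with repetitions. We write $pZ$ for the sum of the spaces $mZ$ over
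these monomials. When $Z$ is a single point with label $1$, we write just $p$.
This point is the path space of a vertex having only a loop, which carries $1$.

For a nonzero polynomial $\lambda$ of the same kind, define $\lambda^*Z(q)$ by
adding a new vertex, with one loop for each monomial of $\lambda$ and an edge to
$q$ carrying $1$, and taking the paths from the new vertex. If $m$ is a single
monomial, $m^*Z$ consists of the {\it blocks} $Z,mZ,m^2Z,\dots$ and one more
point to which they converge, the {\it apex}. Spaces built by these operations
are again path spaces of labelled graphs.

A {\it rule} is a pair $(p,L)$, where $p\ne0$ is a polynomial in $x,y,z,s,u$
with nonnegative integer coefficients and $L$ is a nonempty subset of
$\{x,y,z,s\}$. Fix finitely many rules $(p_h,L_h)$, $h=1,2,\dots$. Let $S$ be
the additive group generated by all polynomials $mp_h$ with $m$ a monomial in
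the variables of $L_h$. Let $\lambda_h$ be $h$ times the sum of the variables
in $L_h$. Define
\begin{align*}
Y&=t^*1, & Y_h&=t^*p_h,\\
W&=\textstyle\sum_h\lambda_h^*Y_h, & W'&=(x+y+z+s+u)^*Y,\\
A&=t^*(W+W'), & K&=1^*W,\\
H&=A+K, & B&=u^*(H+W').
\end{align*}
Then $W$ has a clopen part $mY_h$ for each generator $mp_h$ of $S$. Likewise,
$W'$ has a clopen part $dY$ whenever $d$ is a sum of distinct monomials in
$x,y,z,s,u$. The role of $A$ is to exchange $mp_hY$ for $mY_h$, and the role of
$K$ is to absorb $mY_h$. The blocks of $B$ allow a surplus to be passed along
forever.

\begin{lemma}\label{absorb}
Let $d$ and $d'$ be polynomials in $x,y,z,s,u$ with nonnegative integer
coefficients. If $d-d'\in S$, then $H+dY\cong H+d'Y$.
\end{lemma}

\begin{proof}
Put $A(g)=t^*(g+W+W')$. Suppose that $T=m\,t^*p$ is a clopen part of $W+W'$,
and note that $T\cong mp+tT$. In $A(g+mp)$, detach $T$ from block $0$. For each
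$n$, join the part $t^nmp$ of block $n$ to the part $t^{n+1}T$ of block $n+1$,
making a new copy of $t^nT$. No point moves by more than one block, so this
rearrangement is continuous at the apex. Thus
\[
A(g+mp)\cong A(g)+T.
\]
Let $mp_h$ be a generator of $S$. Taking $T=mY_h$ gives $A(mp_h)\cong A+mY_h$.
Taking $T=cY$ for each monomial $c$ of $mp_h$ in turn gives
$A(mp_h)\cong A+mp_hY$. Also $K+mY_h\cong K$, by shifting the copies of $mY_h$
along the blocks of $K$. Hence $H+mp_hY\cong H$. If $d-d'\in S$, then
$d+e=d'+e'$ for some finite sums $e,e'$ of generators, and the lemma follows.
\end{proof}

\begin{lemma}\label{count}
Let $d$ and $d'$ be monomials in $x$. If $B+dY\cong B+d'Y$, then there are
$\sigma_k\in S$ such that $d-d'=\sum_{k\ge0}u^k\sigma_k$ as formal power series.
\end{lemma}

\begin{proof}
For a set $T$, let $G(T)$ be the formal sum of the labels of the isolated
points in $T$. All loops used to form $Y$, $W$, $W'$ and $A$ carry nonconstant
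monomials. So $G$ of each of these spaces is a power series with finite
coefficients.

A clopen subset of $W$ is a finite disjoint union of isolated points and of
spaces $mt^nY_h$ and $m\lambda_h^*Y_h$, with $m$ a monomial in $L_h$. So its
series is an integer combination of monomials and of the series
\begin{equation}\label{series}
\frac{mt^np_h}{1-t},\qquad \frac{mp_h}{(1-\lambda_h)(1-t)}.
\end{equation}

Let $\varphi:B+dY\to B+d'Y$ be an isomorphism. In either space, the only
non-isolated points whose labels have no infinite exponent are the apexes of
the spaces $u^kK$. The $k$th of these has label $u^k$, so $\varphi$ fixes it.
Choose a clopen neighborhood $N_k\subseteq u^kK$ of it such that
$\varphi(N_k)\subseteq u^kK$. The complement of $\bigcup N_k$ in $B+dY$ has the
series
\[
\frac d{1-t}+\sum_k u^kG(A+W')+\sum_kG(u^kK\setminus N_k),
\]
whose coefficients are finite. This equals the corresponding series for $d'$
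and the sets $\varphi(N_k)$. The sets $u^kK\setminus N_k$ and
$u^kK\setminus\varphi(N_k)$ are clopen subsets of finitely many copies of
$u^kW$. Therefore
\[
\frac{d-d'}{1-t}=\sum_ku^kg_k,
\]
where each $g_k$ is an integer combination of monomials and of the series
\eqref{series}.

Multiply by $1-t$. The coefficient of each power of $u$ is now a polynomial in
$t$ over the field of rational functions in $x,y,z,s$. So we may set $t=1$,
which gives
\begin{equation}\label{poles}
d-d'=\sum_h\frac{p_h\beta_h}{1-\lambda_h},\qquad \beta_h\in\Z[L_h][[u]].
\end{equation}
The polynomials $1-\lambda_h$ are pairwise non-associate primes of
$\Z[x,y,z,s]$. Also $1-\lambda_h$ does not divide $p_h$, since it vanishes at a
point with positive coordinates and $p_h$ does not. Clear the denominators in
\eqref{poles} and reduce modulo $1-\lambda_h$. We get
\[
p_h\beta_h\prod_{j\ne h}(1-\lambda_j)=0
\quad\text{in the domain}\quad
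\bigl(\Z[x,y,z,s]/(1-\lambda_h)\bigr)[[u]].
\]
So each coefficient of $\beta_h$ is divisible by $1-\lambda_h$, and the
quotient lies in $\Z[L_h]$. Now \eqref{poles} has the required form.
\end{proof}

We will use two standard facts. First, for a $\Sigma^1_1$ relation $E$ on $\N$
there are uniformly computable trees $\mathcal T_{ij}$ of finite sequences of
natural numbers such that $i\,E\,j$ if and only if $\mathcal T_{ij}$ has an
infinite branch \cite[Chapter 16]{Ro}. Second, for each computable
$f:\N\to\N$ there is a deterministic machine with three counters which, started
on $(a,0,0)$, halts on $(f(a),0,0)$. Each instruction either increments a
counter, or tests a counter and decrements it if it is positive. Indeed, two
counters suffice to turn $2^a$ into $2^{f(a)}$ \cite[Chapter 14]{Mi}, and with
a third one can convert between $a$ and $2^a$.

\begin{theorem}\label{labelled}
Let $E$ be a $\Sigma^1_1$ equivalence relation on $\N$. There are a finite set
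of rules and a computable map $i\mapsto[i]$ from $\N$ to $\N$ such that
\[
B+x^{[i]}Y\cong B+x^{[j]}Y\quad\text{if and only if}\quad i\,E\,j.
\]
\end{theorem}

\begin{proof}
Identify $\N$ effectively with the set consisting of a symbol $*$, the symbols
$[i]$, and the triples $(i,j,\tau)$ with $\tau$ a finite sequence. Define
computable functions $f_1,f_2$ by
\[
(f_1(a),f_2(a))=
\begin{cases}
([i],[j])&\text{if }a=(i,j,\emptyset),\\
((i,j,\tau),*)&\text{if }a=(i,j,\tau^\frown n)
   \text{ and }\tau^\frown n\in\mathcal T_{ij},\\
(*,*)&\text{otherwise.}
\end{cases}
\]
Take a vector space over the field of two elements with basis
$(e_a)_{a\in\N}$, and define a linear map $\Phi$ by
$\Phi e_a=e_{f_1(a)}+e_{f_2(a)}$. We first check that $i\,E\,j$ if and only if
there are vectors $v_k$ with
\begin{equation}\label{orbit}
v_0=e_{[i]}+e_{[j]},\qquad v_k=\Phi v_{k+1}\quad(k\ge0).
\end{equation}
If $\mathcal T_{ij}$ has an infinite branch $\gamma$, take
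$v_{k+1}=e_{(i,j,\gamma|k)}+e_*$. Conversely, suppose that \eqref{orbit} holds.
Whenever $(i',j',\tau)$ occurs in $v_k$, some $(i',j',\tau^\frown n)$ with
$\tau^\frown n\in\mathcal T_{i'j'}$ occurs in $v_{k+1}$. So $i'\,E\,j'$ for
every $(i',j',\emptyset)$ occurring in $v_1$. Hence $v_0=\Phi v_1$ contains an
even number of terms $e_{[l]}$ with $l\,E\,i$. This forces $i\,E\,j$.

Take a three-counter machine whose states are natural numbers, with halting
state $0$, which computes $f_1$ when started in state $1$ and $f_2$ when
started in state $2$. Represent the configuration with state $q$ and counters
$a,b,c$ by the monomial $s^qx^ay^bz^c$. If the instruction at $q$ increments
the first counter and passes to $q'$, include the rule
\[
(s^q+s^{q'}x,\ \{x,y,z\}).
\]
If it passes to $q'$ when the first counter is zero, and otherwise decrements
that counter and passes to $q''$, include the rules
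\[
(s^q+s^{q'},\ \{y,z\}),\qquad (s^qx+s^{q''},\ \{x,y,z\}).
\]
Treat the other two counters in the same way. The generators of $S$ coming from
these rules are exactly the sums of a configuration and its successor. Finally,
include the two rules
\[
(2,\ \{x,y,z,s\}),\qquad (u+s+s^2,\ \{x\}).
\]
Following the computations which start at $sx^a$ and $s^2x^a$, we find that
\begin{equation}\label{step}
2x^a\in S,\qquad ux^a-x^{f_1(a)}-x^{f_2(a)}\in S\qquad(a\in\N).
\end{equation}

Suppose that $i\,E\,j$, and take $v_k$ as in \eqref{orbit}. For $k\ge1$, let
$d_k$ be the sum of the $x^a$ such that $e_a$ occurs in $v_k$, and write
$W'=d_kY+W_k'$. By \eqref{step}, the polynomials $x^{[i]}-x^{[j]}-ud_1$ and
$d_k-ud_{k+1}$ lie in $S$. So Lemma~\ref{absorb} gives
\begin{align*}
H+W'+x^{[i]}Y&\cong H+W'+x^{[j]}Y+ud_1Y,\\
u^k(H+W')&\cong u^k(H+W_k')+u^{k+1}d_{k+1}Y\qquad(k\ge1).
\end{align*}
The left sides partition $B+x^{[i]}Y$ with the apex of $B$ removed. The right
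sides partition $B+x^{[j]}Y$ with the apex removed. For $k\ge1$, block $k$ is
sent into blocks $k$ and $k+1$. So these maps extend to an isomorphism fixing
the apex.

Conversely, suppose that the two spaces are isomorphic. By Lemma~\ref{count},
\begin{equation}\label{expansion}
x^{[i]}-x^{[j]}=\sum_ku^k\sigma_k,\qquad\sigma_k\in S.
\end{equation}
Define an additive map $\eta$ from $\Z[x,y,z,s]$ to our vector space as follows.
If the machine, started in the configuration $m$, halts with $a$ in its first
counter, then $\eta(m)=e_a$. All other monomials are sent to $0$. Each
$\sigma\in S$ can be written $\sigma'+u\sigma''$ with $\sigma',\sigma''$ not
involving $u$, and we claim that
\[
\eta(\sigma')=\Phi\eta(\sigma'').
\]
It suffices to check this on generators. For the last rule, both sides are
$e_{f_1(a)}+e_{f_2(a)}$. For the other rules both sides are $0$, because the
machine is deterministic and the field has characteristic $2$. Now
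\eqref{expansion} says that $\sigma_0'=x^{[i]}-x^{[j]}$ and
$\sigma_k''=-\sigma_{k+1}'$. Hence the vectors $v_k=\eta(\sigma_k')$ satisfy
\eqref{orbit}, and $i\,E\,j$.
\end{proof}

We can now construct the matrices. They are obtained from a Bernoulli matrix by
perturbing its rows in opposite pairs, which leaves the stationary vector
unchanged.

\begin{theorem}\label{main}
Let $E$ be a $\Sigma^1_1$ equivalence relation on $\N$. There is a computable
sequence $P_0,P_1,\dots$ of stochastic matrices with positive dyadic rational
entries such that $\mu(P_i)$ and $\mu(P_j)$ are homeomorphic if and only if
$i\,E\,j$. All of these measures have the same clopen values, and each is a
continuous image of every other.
\end{theorem}

\begin{proof}
Take the rules from Theorem~\ref{labelled}, and fix a reduced labelled graph
$\Gamma$ with vertices $q_B,q_Y$ such that $Z(q_B)\cong B$ and $Z(q_Y)\cong Y$.
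Let $R=\Z[1/2]$, and let $\M$ be generated by the odd primes up to $29$.

Given $a\in\N$, enlarge $\Gamma$ to $\Gamma_a$ by adding vertices
$o,c_0,\dots,c_a$. Add edges $o\to c_0$, $c_0\to q_B$ and $c_a\to q_Y$ carrying
$1$, and edges $c_j\to c_{j+1}$ carrying $x$ for $j<a$. Then $Z(o)$ is the space
$Z_a=B+x^aY$.

The chain will have $n=2(16^l-1)/15$ states, with $l$ large, arranged in pairs
$q,\bar q$. The unbarred states are the vertices of $\Gamma_a$, further states
$b_1,\dots,b_{29}$, and as many extra states as are needed. The background
states are the $b_j$ and $\bar b_j$. Put $w(o)=w(\bar o)=16$, and $w(q)=15$ for
all other states. The total weight is $D=15n+2=2\cdot16^l$.

We define an integer matrix $Q$, beginning with its unbarred rows. In every
such row $q$, put $Q(q,o)=12$ and $Q(q,\bar o)=20$. If $q$ is a background
state, put
\[
Q(q,b_j)=Q(q,\bar b_j)=j\quad(1\le j\le29),\qquad
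Q(q,q')=1\quad(q'\in\Gamma).
\]
If $q$ is thin, put $Q(q,b_1)=6$ and $Q(q,b_2)=10$. For each edge $q\to q'$ of
$\Gamma_a$, let $Q(q,q')$ be its monomial, which is $1$ or a prime between $7$
and $23$.

Fill the rest of each unbarred row with numbers from $\{10,12,15,18,20\}$, at
least two of them equal to $15$, so that the row sum is $D$. This is possible
for large $l$: filling with $15$'s gives an error independent of $l$, and every
integer is a sum of terms $\pm3$ and $\pm5$. Define the barred rows by
\begin{equation}\label{mirror}
Q(\bar q,q')=2w(q')-Q(q,q').
\end{equation}
All entries of $Q$ lie between $1$ and $29$, and all row sums are $D$. Since
$w(q)=w(\bar q)$, equation \eqref{mirror} gives $wQ=Dw$. So $Q/D$ is a positive
dyadic stochastic matrix with stationary vector $w/D$.

We check that its measure is adapted. The order of a transition is the odd part
of its entry in $Q$. Each background row, barred or not, has each of
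$1,\dots,29$ exactly twice in the background columns. This gives the first part
of (A1). The second part holds because every background state has a transition
of order $1$ to some $b_j$. The entries $6,10$ in unbarred thin rows and
$24,20$ in barred thin rows give (A2). The plain transitions from unbarred thin
states are exactly the edges of $\Gamma_a$. By \eqref{mirror}, the plain
transitions from $\bar q$ have the same targets as those from $q$. This gives
(A3), and (A5) is clear.

For (A4) we prove slightly more. Let $C$ be a background cylinder and let
$\theta\in[0,1)$ be dyadic.
\begin{quote}
$(*)$ The cylinder $C$ has a clopen subset of relative measure $\theta$. If
$\theta\le1/2$, this subset can be chosen to avoid the extension of $C$ by a
prescribed transition with entry $2$ to a background state.
\end{quote}
Use induction on the length of the base $D$ expansion of $\theta$, and write
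$\theta=(e+\theta')/D$ with $e$ an integer and $0\le\theta'<1$. Set aside one
transition with entry $1$ to a background state, and also the prescribed
transition if there is one. The remaining entries of the row include
$1,\dots,29$, and none exceeds $29$. So their subset sums are all the integers
from $0$ to their total, which is $D-1$ or $D-3$. Choose transitions whose
entries sum to $e$. Inside the extension of $C$ by the reserved transition with
entry $1$, realize $\theta'$ by induction. This proves $(*)$.

The only initial probabilities with order prime to $15$ are those of $o$ and
$\bar o$, which have order $1$. The only plain transitions from these states
lead to $c_0$, with entries $1$ and $29$ respectively. So the core is
$Z_a+29Z_a$. Here $Z_a$ is the set of points whose order is prime to $29$.
Hence the cores for $a$ and $a'$ are isomorphic exactly when $Z_a\cong Z_{a'}$.
Let $P_i$ be the matrix $Q/D$ for $a=[i]$, and apply Theorems~\ref{homeo} and
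\ref{labelled}.
\end{proof}

The matrices just constructed grow with $i$. For a closer analogue of the
question about coins, one should fix the number of states and vary only the
probabilities.

\begin{theorem}\label{fixed}
There is an integer $k$ such that the set of pairs $(P,P')$ of positive
rational $k\times k$ stochastic matrices with $\mu(P)$ homeomorphic to
$\mu(P')$ is $\Sigma^1_1$-complete.
\end{theorem}

\begin{proof}
Let $O$ be a $\Sigma^1_1$-complete set containing $0$. Let $i\,E\,j$ mean that
$i=j$ or $i,j\in O$, so that $i\,E\,0$ exactly when $i\in O$. For this $E$, fix
the $n\times n$ matrix $Q$ built from $\Gamma_0$ in the preceding proof.

Given $a$, divide $7^a$ by a power of $2$ to obtain $\alpha\in[1,2)$. In row
$c_0$, replace the entry $Q(c_0,q_Y)=1$ by $\alpha$, and replace two entries
$15$ by
\[
15-6(\alpha-1)\qquad\text{and}\qquad15+5(\alpha-1).
\]
The row sum is unchanged. Recompute row $\bar c_0$ from \eqref{mirror}, and
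call the resulting matrix $Q_a$. Its entries are positive dyadic rationals, and
$wQ_a=Dw$. The same entries as before have numerators prime to $15$. The edge
$c_0\to q_Y$ now has order $x^a$.

Fix $i$. The numerators in $Q_{[i]}$ and $Q_{[0]}$ may have prime factors
greater than $29$, which we must make invertible. Choose an even $N>2$ which is
divisible by all of these primes and is congruent to $2$ modulo each odd prime
up to $29$. Let $R=\Z[1/N]$, and let $\M$ be generated by $N-1$ and the odd
primes up to $29$. These generators are pairwise coprime and prime to $N$.

In each of the chains $Q_{[i]}/D$ and $Q_{[0]}/D$, replace every background
state by two background states with the same outgoing probabilities. Divide
every transition into the old state between the two copies in the proportions
$1/N$ and $(N-1)/N$. The stationary probabilities are divided in the same
proportions. We obtain two positive rational stochastic matrices $P,P'$ of size
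$k=n+58$, computably from $i$. All their initial and transition probabilities
have orders. Conditions (A1)--(A3) and (A5) are checked as before, the second
copies supplying the transitions of order $N-1$.

To check (A4), let $C$ be a background cylinder and let
$\theta\in R\cap(0,1/2]$. The sets in $(*)$ pull back to the new chain with the
same relative measures. Extend $C$ by $j$ transitions, each with entry $2$ and
each into a first copy. This gives a background cylinder $C'$ of relative
measure $\kappa=(2/DN)^j$. Take $j\ge1$ so large that $\kappa<\theta$ and
$N^j\theta$ is dyadic. The set $\theta/\kappa+N^j\Z[1/2]$ is dense and consists
of dyadic rationals. Choose $\theta_1\in(0,1)$ in it. Then
$\theta_0=\theta-\theta_1\kappa$ is dyadic and lies in $(0,1/2)$. By $(*)$, we
can find a clopen subset of $C\setminus C'$ of relative measure $\theta_0$ in
$C$, and a clopen subset of $C'$ of relative measure $\theta_1$ in $C'$. Their
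union has relative measure $\theta$ in $C$.

So $\mu(P)$ and $\mu(P')$ are adapted, with cores $Z_{[i]}+29Z_{[i]}$ and
$Z_{[0]}+29Z_{[0]}$. By Theorems~\ref{homeo} and \ref{labelled}, they are
homeomorphic exactly when $i\in O$.
\end{proof}

\begin{corollary}
Let $k$ be as in Theorem~\ref{fixed}, and consider positive rational
$k\times k$ stochastic matrices $P$ and $P'$. No algorithm decides whether
$\mu(P)$ and $\mu(P')$ are homeomorphic, and no formula of first-order
arithmetic expresses this in terms of the entries. For some $P$ and $P'$ the
measures are homeomorphic, but no homeomorphism between them acts on clopen
sets by a hyperarithmetical function.
\end{corollary}

\begin{proof}
A $\Sigma^1_1$-complete set is not $\Pi^1_1$, so it is neither computable nor
arithmetical. By Kleene's theorem \cite[4D.3]{Mo}, a quantifier ``there exists a
hyperarithmetical function'' applied to an arithmetical condition gives a
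$\Pi^1_1$ condition. So the pairs which have a hyperarithmetical homeomorphism
form a $\Pi^1_1$ set, and this cannot be the set of all homeomorphic pairs.
\end{proof}

Theorem~\ref{main} also bears on the Cantor--Bernstein question of
\cite[Problem 1065]{Ma}. For coins, Austin's example shows that two measures
which are continuous images of each other need not be homeomorphic. For Markov
measures, homeomorphism is already as complicated as possible within a single
family of mutual continuous images. Applying the theorem to the relation $E$
from the proof of Theorem~\ref{fixed}, we even get one fixed Markov measure
$\mu(P_0)$ such that recognizing the Markov measures homeomorphic to it is
$\Sigma^1_1$-complete.

Our arguments leave several questions open. The number $k$ depends on a counter
machine and is very large.

\begin{problem}
Is homeomorphism decidable for rational Markov chains with two states? What is
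the least number of states for which it is undecidable?
\end{problem}

The construction uses the memory of the chain on both sides, and it says
nothing about comparison with a product measure.

\begin{problem}
Is it decidable whether a rational Markov measure is homeomorphic to a
Bernoulli measure?
\end{problem}

Finally, continuous images exist in both directions in all of our examples, so
they give no information about the analogue of binomial equivalence.

\begin{problem}
Is it decidable whether one rational Markov measure is a continuous image of
another?
\end{problem}

\end{document}
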